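\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\baselineskip=17pt
\title[Critical densities for sumsets]{The critical densities for sumsets
without squarefree integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Schlage-Puchta classified the sets $A\subseteq[1,x]$ of density above
$\frac14-\frac2{\pi^2}$ for which $A+A$ contains no squarefree integer.
We show that this value is the first of an infinite sequence of sharp
thresholds tending to $0$, and so obtain a structure theorem at every
positive density. We deduce that the limiting densities of maximal such
sets form exactly the set
$[0,\frac14-\frac9{4\pi^2}]\cup[\frac1{36},\frac14-\frac2{\pi^2}]
\cup\{\frac1{18},\frac19,\frac14\}$.
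\end{abstract}
\maketitle

\section{Introduction and results}

Call a set $A\subseteq\N=\{0,1,2,\ldots\}$ \emph{admissible} if no element
of $A+A$ is squarefree. The study of these sets goes back to a question of
Erd\H os on squarefree subset sums, which was answered by Erd\H os and
Freiman \cite{EF} and, with a bounded number of summands, by Nathanson and
S\'ark\"ozy \cite{NS}. Let $A\subseteq[1,x]$ be admissible, with $x$ large.
Filaseta \cite{Fil} proved that $|A|>(1-\frac8{\pi^2}+\epsilon)x$ forces $A$
into $4\N$ or $4\N+2$. Schoen \cite{Sch} lowered the density to $0.1$, where
$9\N$ appears as a third possibility. The strongest result known to us is
due to Schlage-Puchta \cite{SP}: if $|A|>(\frac14-\frac2{\pi^2}+\epsilon)x$,
then $A$ lies in one of these three sets or in one of
\[
E_i=\{n: n\equiv2\ (4),\ n\equiv i\ (9)\}\cup
\{n: n\equiv0\ (4),\ n\equiv -i\ (9)\}\qquad(1\le i\le 8).
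\]
He also gave examples showing that this description fails at every smaller
density.

Here we treat all positive densities. The letters $p$ and $\ell$ denote
primes, and we put
\[
\eta(p)=1-\prod_{\ell\ge p}\Big(1-\frac1{\ell^2}\Big),\qquad
\delta(p)=\frac{\eta(p)}4,\qquad q(p)=\prod_{\ell<p}\ell^2.
\]
Thus $\delta(3)=\frac14-\frac2{\pi^2}=0.0473\ldots$,
$\delta(5)=\frac14-\frac9{4\pi^2}=0.0220\ldots$, $\delta(7)=0.0125\ldots$,
and $\delta(p)\sim(4p\log p)^{-1}$. For $e\in\{0,2\}$ and an integer
$b\ge1$ such that $b\not\equiv e\pmod4$ and $2b$ is not squarefree, let
\[
H_{e,b}=\{b\}\cup\{n: n\equiv e\ (4),\ n+b\text{ is not squarefree}\}.
\]
This is an admissible set of density $\delta(3)$. Our main result is as
follows.

\begin{Theo}\label{main}
Let $p$ be an odd prime, $\epsilon>0$ and $x>x_0(p,\epsilon)$. Write
$L=\log x\log\log x$.
\begin{enumerate}
\item[(i)] If $A\subseteq[1,x]$ is admissible and
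$|A|\ge\big(\delta(p)-\frac1{4L}\big)x$, then one of the following holds.
\begin{enumerate}
\item[(a)] There is some $a\in A$ such that every element of $a+A$ is
divisible by the square of a prime less than $p$.
\item[(b)] $A\subseteq p^2\N$.
\item[(c)] $p=3$, and $A$ lies in one of the sets $E_i$ or $H_{e,b}$.
\end{enumerate}
\item[(ii)] There is an admissible $A\subseteq[1,x]$ with
$|A|\ge\big(\delta(p)-\frac1{2L}\big)x$ for which {\rm(a)}, {\rm(b)} and
{\rm(c)} all fail.
\item[(iii)] For every admissible $A\subseteq[1,x]$ there is an admissible
union $B$ of residue classes modulo $q(p)$ with
$|A\setminus B|\le\big(\frac3{4p^2}+\epsilon\big)x$. The constant
$\frac3{4p^2}$ is best possible.
\end{enumerate}
\end{Theo}

In case (a), the set $A$ is covered by the classes $-a\bmod\ell^2$ with
$\ell<p$, and it stays admissible when the whole class $a\bmod q(p)$ is
added to it. For $p=3$ this means that $A$ lies in $4\N$ or $4\N+2$. Hence
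the case $p=3$ contains the classification of \cite{SP}, carries it
slightly beyond the threshold, and identifies the extremal sets at the
threshold as the $H_{e,b}$. For $p=5$ we find that an admissible set of
density at least $0.0220\ldots$ lies in $25\N$, or in the union of one class
modulo $4$ and one class modulo $9$. Case (b) requires
$p^{-2}\ge\delta(p)$, so it concerns only finitely many $p$.

The theorem yields the complete list of densities at which new examples
appear. An admissible subset of $[1,x]$ is \emph{maximal} if no larger
admissible subset of $[1,x]$ contains it.

\begin{Cor}\label{spec}
A real number is the limit of $|A_j|/x_j$ for some sequence of maximal
admissible sets $A_j\subseteq[1,x_j]$ with $x_j\to\infty$ if and only if it
belongs to
\[
\Big[0,\frac14-\frac9{4\pi^2}\Big]\cup
\Big[\frac1{36},\frac14-\frac2{\pi^2}\Big]\cup
\Big\{\frac1{18},\frac19,\frac14\Big\}.
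\]
\end{Cor}

The modulus $q(p)$ grows exponentially with $p$. If the primes in (a) may
depend on $A$, then a polynomial modulus suffices, even for sparse sets.

\begin{Theo}\label{poly}
Let $\epsilon>0$ and $x>x_0(\epsilon)$, and let $A\subseteq[1,x]$ be
admissible with $|A|=\delta x\ge x^{2/3+\epsilon}$. Then there are $a\in A$
and a squarefree $d\ll_\epsilon\delta^{-1-\epsilon}$ such that every element
of $a+A$ is divisible by the square of a prime factor of $d$.
\end{Theo}

The sets of Theorem~\ref{main}\,(ii) require $d\ge p$, so the exponent
$1+\epsilon$ cannot be replaced by a number below $1$. We do not know
whether $d\ll\delta^{-1}$ holds, or whether $2/3$ can be lowered. For $p=3$
our proofs show that the transition between (i) and (ii) occurs at
$\delta(3)-(\frac4{\pi^2}+o(1))/L$. For $p\ge5$ we do not determine the best
coefficient of $1/L$.

Three ingredients are taken from \cite{SP}: the comparison of dense residue
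classes with occupied ones, the use of two translates of the squarefree
numbers, and the construction in Section~3. To handle arbitrary moduli we
replace the case analysis modulo $36$ given there by Lemmas~\ref{avg} and
\ref{cross}. The latter is an analogue of the inequalities of Hilton and
Milner \cite{HM} and of Shi, Frankl and Qian \cite{SFQ} for non-empty
cross-intersecting families. Part (iii) is in the spirit of the junta theorem
of Dinur, Friedgut and Regev \cite{DFR}.

\section{Proof of part (i)}

We first solve a finite version of the problem and then return to the
integers. Write $p'$ for the prime following $p$, so that
\begin{equation}\label{rec}
\eta(p)=p^{-2}+(1-p^{-2})\eta(p').
\end{equation}
We have $\eta(2)=0.3920\ldots$, $\eta(3)=0.1894\ldots$,
$\eta(5)=0.0881\ldots$ and $\eta(7)=0.0501\ldots$.

\begin{Lem}\label{num}
We have $p^2\eta(p)\ge2.2$ for $p\ge5$, and $p'^2\eta(p)\ge4.2$ for $p\ge3$.
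\end{Lem}
\begin{proof}
Put $\lambda(p)=p^2\eta(p)$. By \eqref{rec},
$\lambda(p)=1+(p^2-1)\lambda(p')/p'^2$. Nagura \cite{Nag} proved that there
is a prime between $n$ and $6n/5$ for every $n\ge25$. Hence
$(p^2-1)/p'^2>0.69$ for $p\ge29$, and $m=\inf_{p\ge29}\lambda(p)$ satisfies
$m\ge1+0.69m$. Thus $m>3.2$. For $p=5,7,11,13,17,19,23$ the values of
$\lambda(p)$, rounded down, are
\[
2.202,\quad2.45,\quad3.66,\quad3.75,\quad4.74,\quad4.69,\quad5.43.
\]
This proves the first claim, and shows that $\lambda(p')\ge3.2$ for $p\ge7$.
For such $p$, \eqref{rec} gives
$p'^2\eta(p)\ge3.2+(p'^2-3.2)/p^2\ge4.2$. Finally, $25\eta(3)>4.7$ and
$49\eta(5)>4.3$.
\end{proof}

For a finite set $P$ of primes let $G_P=\prod_{\ell\in P}\Z/\ell^2\Z$, with
uniform probability measure $\mu$ and mean value $\E$. Call $u,v\in G_P$
\emph{adjacent}, and write $u\sim v$, if $u_\ell+v_\ell\ne0$ for all
$\ell\in P$. An element may be adjacent to itself; in particular, the single
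point of $G_\emptyset$ is. An integer is adjacent to $u$ if its residue
class is. Write $X\perp Y$ if no element of $X$ is adjacent to an element of
$Y$, and call $X$ \emph{independent} if $X\perp X$. If all primes in $P$ are
at least $p$, then counting the neighbours of one point gives
\begin{equation}\label{one}
X\perp Y,\ Y\neq\emptyset\quad\Longrightarrow\quad\mu(X)\le\eta(p).
\end{equation}
For $c\ge1$ define
\[
\Phi_c(s,t)=\max(s,t)+c\min(s,t)=\min(s+ct,\,cs+t).
\]
This function is symmetric and increasing in each variable.

\begin{Lem}\label{avg}
Suppose that $1\le c\le\ell^2-1$ for all $\ell\in P$. If
$f,g:G_P\to[0,\infty)$ satisfy $\Phi_c(f(u),g(v))\le K$ whenever $u\sim v$,
then $\Phi_c(\E f,\E g)\le K$.
\end{Lem}
\begin{proof}
It suffices to treat $P=\{\ell\}$. Indeed, that case, applied to the fibres
over adjacent points of $G_{P\setminus\{\ell\}}$, shows that averaging over
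one coordinate preserves the hypothesis.

Put $r=\ell^2$, $a_i=f(i)$ and $b_i=g(-i)$, so that $\Phi_c(a_i,b_j)\le K$
for $i\ne j$. Let $a=\max a_i$ and $b=\max b_i$. If these maxima are attained
at different indices, monotonicity gives the claim. Otherwise they are
attained at a common index, and we let $a',b'$ be the maxima over the other
indices. Then $\Phi_c(a,b')\le K$, $\Phi_c(a',b)\le K$, and
\[
r\,\E f\le a+(r-1)a',\qquad r\,\E g\le b+(r-1)b'.
\]
If $a'\ge b$, then also $a\ge b'$, and
\[
r(\E f+c\,\E g)\le(a+cb')+(a'+cb)+(r-2)(a'+cb')\le rK.
\]
The case $b'\ge a$ is symmetric. In the remaining case we have $a+cb'\le K$
and $b'\le K/(1+c)$, whence
\[
a+(r-1)b'\le K+(r-1-c)\frac K{1+c}=\frac{rK}{1+c}.
\]
The same bound holds for $b+(r-1)a'$. Adding the two, we obtain
$\Phi_c(\E f,\E g)\le\frac{1+c}2(\E f+\E g)\le K$.
\end{proof}

Taking $c=3$ and $K=1$, we see that independent sets have measure at
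most~$\frac14$.

Now let $P$ consist of the primes in an interval $[p,z]$. Call a pair
$X,Y\subseteq G_P$ \emph{trivial} if there is an $i$ such that $u_p=i$ for
all $u\in X$ and $v_p=-i$ for all $v\in Y$.

\begin{Lem}\label{cross}
Let $p\ge3$ and $1\le c\le8$, or let $p=2$ and $c=1$. Suppose that
$X,Y\subseteq G_P$ are non-empty and $X\perp Y$. If the pair is not trivial,
then
\begin{equation}\label{nontriv}
\Phi_c(\mu(X),\mu(Y))\le\max\big(\eta(p),(1+c)/p'^2\big).
\end{equation}
Consequently, whether or not the pair is trivial,
\begin{equation}\label{all}
\Phi_c(\mu(X),\mu(Y))\le\max\big(\eta(p),(1+c)/p^2\big).
\end{equation}
\end{Lem}
\begin{proof}
Both sets of a trivial pair have measure at most $p^{-2}$, so
\eqref{nontriv} implies \eqref{all}. We use induction on $|P|$; for
$P=\emptyset$ there are no such $X,Y$. Put $r=p^2$ and consider the slices
$X_i=\{w:(i,w)\in X\}$ and $Y_j=\{w:(-j,w)\in Y\}$ in $G_{P\setminus\{p\}}$.
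They satisfy $X_i\perp Y_j$ for $i\ne j$.

Suppose that $X$ and $Y$ each have at least two non-empty slices. Then every
slice has measure at most $\eta(p')$ by \eqref{one}. Together with
\eqref{all} for $p'$, this gives
\[
\Phi_c(\mu(X_i),\mu(Y_j))\le\max\big(\eta(p'),(1+c)/p'^2\big)\qquad(i\ne j),
\]
also when a slice is empty. Now \eqref{nontriv} follows from
Lemma~\ref{avg}.

Otherwise we may assume that $Y_j$ is the only non-empty slice of $Y$. Let
$X_i$ be a largest slice with $i\ne j$. It is non-empty because the pair is
not trivial. With $\alpha=\mu(X_i)$ and $\beta=\mu(Y_j)$ we have
\[
\mu(X)+c\mu(Y)\le\frac1r+\Big(1-\frac1r\Big)
\Big(\alpha+\frac{c\beta}{r-1}\Big).
\]
By \eqref{rec} it remains to show that $\alpha+c\beta/(r-1)\le\eta(p')$. If
$p\ge3$, then $c\le r-1$, while \eqref{all} for $p'$ with weight $1$ and
Lemma~\ref{num} give $\alpha+\beta\le\eta(p')$. If $p=2$, then either
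$X_i,Y_j$ is a trivial pair and $\alpha+\beta/3\le\frac4{27}<\eta(3)$, or
\eqref{nontriv} gives $\alpha+\beta\le\eta(3)$.
\end{proof}

We can now state the finite problem. Fix primes $3\le p\le z$, and
abbreviate
\[
r=p^2,\qquad\eta=\eta(p),\qquad\eta'=\eta(p'),\qquad q=q(p),\qquad
G=\Z/q\Z=G_{\{\ell<p\}}.
\]
Let $W\subseteq V\subseteq G_{\{\ell\le z\}}$ satisfy $W\perp V$. For
$u\in G$ let $W_u,V_u\subseteq G_{\{p\le\ell\le z\}}$ be the fibres over
$u$, so that $W_u\perp V_v$ whenever $u\sim v$. Put $f(u)=\mu(W_u)$, and
call $u$ \emph{occupied} if $V_u\ne\emptyset$. We make two assumptions.
\begin{enumerate}
\item[(H1)] Every occupied class is adjacent to an occupied class.
\item[(H2)] $V$ is not contained in the image of $p^2\N$, nor, if $p=3$, in
the image of any $E_i$.
\end{enumerate}
Let $C(u)$ be the set of $p$-coordinates of elements of $V_u$, and let
$M=\{u:|C(u)|\ge2\}$. Let $U$ be the set of those $u$ for which some
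$\gamma(u)\in C(u)$ satisfies $C(v)\subseteq\{-\gamma(u)\}$ for all
$v\sim u$. By (H1), $\gamma(u)$ is unique. Clearly $U\perp M$.

If $u\notin U$ and $i\in C(u)$, then there are $v\sim u$ and $j\in C(v)$
with $i+j\neq0$. So \eqref{one} shows that, for $u\notin U$, every slice of
$W_u$ with fixed $p$-coordinate has measure at most $\eta'$. From this, (H1)
and \eqref{one} we obtain
\begin{equation}\label{point}
f\le\eta\ \text{ on }G,\qquad f\le\frac1r\ \text{ outside }M,\qquad
f\le\frac{\eta'}r\ \text{ outside }M\cup U.
\end{equation}

\begin{Lem}\label{edge}
If $u\sim v$ and $v\notin U$, then $\Phi_{3.2}(f(u),f(v))\le\eta$.
\end{Lem}
\begin{proof}
If $W_u$ or $W_v$ is empty, use \eqref{point}. If they form a non-trivial
pair of non-empty sets, use \eqref{nontriv} and Lemma~\ref{num}. If they form
a trivial pair, each consists of a single slice. Then $f(u)\le1/r$ and
$f(v)\le\eta'/r$, and $(1+3.2\eta')/r\le\eta$ by \eqref{rec}.
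\end{proof}

If $U$ is independent, Lemma~\ref{edge} covers every adjacent pair, and
Lemma~\ref{avg} with $c=3$ gives $\E f\le\eta/4$. We show next that $\E f$ is
substantially smaller otherwise.

\begin{Lem}\label{three}
If $p=3$ and $U$ is not independent, then $\E f\le0.24\eta$.
\end{Lem}
\begin{proof}
Here $G=\Z/4\Z$. Suppose that $U$ contains no odd class. Then $U=\{0,2\}$,
and for some $i$ we have $C(2)=\{i\}$, $C(0)=\{-i\}$ and
$C(\pm1)\subseteq\{i\}\cap\{-i\}$. This contradicts (H2), whether or not
$i=0$.

So let $u\in U$ be odd. As $u\sim u$, we have $\gamma(u)=0$, and therefore
$C(v)\subseteq\{0\}$ for all $v\ne-u$. A second element $v\in U$ would have
$\gamma(v)=0$ and be adjacent to $-u$. This would give
$C(-u)\subseteq\{0\}$, against (H2). Hence $U=\{u\}$. Applying \eqref{point}
to $u,0,2$, and Lemma~\ref{edge} to $-u\sim-u$, we get
\[
4\,\E f\le\frac19+\frac{2\eta(5)}9+\frac{\eta(3)}{4.2}<0.18<0.96\,\eta(3).
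\qedhere
\]
\end{proof}

\begin{Lem}\label{small}
Let $z\ge3$, and let $X\subseteq Y\subseteq G_{\{\ell\le z\}}$ satisfy
$X\perp Y$ and $\mu(X)>\delta(3)$. Then $Y$ lies in the image of $4\N$,
$4\N+2$, $9\N$ or some $E_i$. In particular, $Y$ is independent.
\end{Lem}
\begin{proof}
Take $p=3$, $W=X$ and $V=Y$. By Lemma~\ref{three} and the remark before it,
(H1) and (H2) together would imply $\mu(X)\le\delta(3)$. If (H2) fails, we
are done. If (H1) fails at $u$, then $-u$ is the only class modulo $4$ that
can be occupied, and so $u=-u\in\{0,2\}$.
\end{proof}

\begin{Lem}\label{five}
If $p\ge5$ and $U$ is not independent, then $\E f\le0.24\eta$.
\end{Lem}
\begin{proof}
Suppose first that $M=\emptyset$. We claim that $\mu(U)\le\frac12$. Let
$U_0=\{u\in U:\gamma(u)=0\}$ and $Z=\{v:C(v)\not\subseteq\{0\}\}$. Then
$U\subseteq U_0\cup Z$ and $U_0\perp Z$, and $Z\ne\emptyset$ by (H2). If
$U_0\ne\emptyset$, the claim follows from \eqref{all} for the prime $2$. If
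$U_0=\emptyset$, split $U$ according to whether $\gamma(u)$ or $-\gamma(u)$
lies in $\{1,\ldots,\frac{r-1}2\}$. Both parts are independent, and the claim
follows again. Now \eqref{point} and Lemma~\ref{num} give
\[
\E f\le\frac{1+\eta'}{2r}\le\frac{1.051}{4.4}\,\eta<0.24\eta.
\]

Next suppose that $M\ne\emptyset$, and let $I=\{u\in M:f(u)>\eta/4\}$.
Adjacent elements of $M$ lie outside $U$, so $I$ is independent by
Lemma~\ref{edge}. Thus $I\perp I\cup U$. Since $I\cup U$ is not independent,
Lemma~\ref{small}, applied in $G$, gives $\mu(I)\le\delta(3)<0.048$. By
\eqref{point} and Lemma~\ref{num} we have the pointwise bound
\[
f/\eta\le0.04+0.415\cdot1_U+0.21\cdot1_M+0.75\cdot1_I.
\]
Lemma~\ref{cross} for the prime $2$ shows that either
$\mu(U)+\mu(M)\le\eta(2)$, or both measures are at most $\frac14$. In either
case $0.415\mu(U)+0.21\mu(M)<0.163$. Hence
$\E f/\eta<0.04+0.163+0.036<0.24$.
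\end{proof}

We return to the integers. Below, $p$ is fixed and $x\to\infty$. We use the
prime number theorem, and its consequence
$\sum_{\ell>y}\ell^{-2}\sim(y\log y)^{-1}$.

\begin{Lem}\label{sieve}
Let $b,b'\in[1,x]$ be integers adjacent to $u\in G$, and put
\[
\rho=1-\prod_{\ell\ge p,\ \ell^2\nmid b-b'}\Big(1-\frac1{\ell^2-1}\Big).
\]
The number of $n\in[1,x]$ in the class $u$ for which neither $n+b$ nor
$n+b'$ is squarefree equals $\frac xq\big(\eta-(1-\eta)\rho+o(1/L)\big)$,
uniformly in $b,b'$. The case $b=b'$, where $\rho=0$, is allowed.
\end{Lem}
\begin{proof}
Count first those $n$ for which both numbers are squarefree. The primes
$\ell<p$ impose no condition. Inclusion and exclusion over the primes in
$[p,L/2]$ has error $O(3^{\pi(L/2)})=O(x^{0.6})$. The primes above $L/2$
change the count, and the main term, by $O(x\sum_{\ell>L/2}\ell^{-2})=o(x/L)$.
The local factor at $\ell\ge p$ is $1-\ell^{-2}$ if $\ell^2\mid b-b'$, and
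$1-2\ell^{-2}$ otherwise. The count is therefore
$\frac xq\big((1-\eta)(1-\rho)+o(1/L)\big)$. This includes the case of a
single translate, and the lemma follows from
$1-2(1-\eta)+(1-\eta)(1-\rho)=\eta-(1-\eta)\rho$.
\end{proof}

Let $A\subseteq[1,x]$ be admissible. For $u\in G$ put
$F(u)=\frac qx\#\{n\in A:n\equiv u\ (q)\}$, so that $\E F=|A|/x$. Fix a
prime $z\ge p$ and let $Q=q(z')$. Let $V$ be the image of $A$ modulo $Q$, and
let $W$ be the set of classes modulo $Q$ containing more than $2\eta(z')x/Q$
elements of $A$. Apply Lemma~\ref{sieve} with $z'$ in place of $p$ and
$b=b'\in A$. For large $x$ it gives the first of the relations
\begin{equation}\label{transfer}
W\perp V,\qquad F\le f+3\eta(z'),
\end{equation}
and the second follows from the definition of $W$.

Assume now that (i) fails for a sequence of sets $A$ with $x\to\infty$. The
failure of (a) is (H1), and the failure of (b) and (c) implies (H2). We have
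$\E F\ge\eta/4-o(1)$. If $z$ is large, \eqref{transfer} therefore gives
$\E f>0.24\eta$ for large $x$, and $U$ is independent by Lemmas~\ref{three}
and \ref{five}. Since $z$ can be arbitrarily large, Lemma~\ref{edge} and
\eqref{transfer} yield
\begin{equation}\label{margin}
\Phi_{3.2}(F(u),F(v))\le\eta+o(1)\qquad(u\sim v).
\end{equation}
Moreover, (H1) and Lemma~\ref{sieve} with $b=b'$ give
\begin{equation}\label{top}
F(u)\le\eta+o(1/L)\qquad(u\in G).
\end{equation}
Fix a constant $\kappa$ with $0<\kappa<2(1-\eta)$, and put
$K=\eta-\kappa/L$.

\begin{Lem}\label{single}
Let $x$ be large. If $u\sim v$, $F(u)\ge F(v)$ and $F(u)+3F(v)>K$, then
exactly one element of $A$ is adjacent to $u$.
\end{Lem}
\begin{proof}
Comparison with \eqref{margin} gives $F(v)=o(1)$ and $F(u)=\eta+o(1)$. By
(H1), the set $N$ of elements of $A$ adjacent to $u$ is non-empty. Suppose
that $|N|\ge2$ along a subsequence, and choose distinct $b,b'\in N$ with
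$h=|b-b'|$ minimal. Then $|N|\le2x/h$, so $F(v)\le2q/h$. Also, by
Lemma~\ref{sieve},
\[
F(u)\le\eta-(1-\eta)\rho+o(1/L).
\]
Hence $\rho\to0$, which forces $h\to\infty$.

Let $k$ be the number of primes whose square divides $h$. The product of the
first $k$ primes is at most $\sqrt h$, so the $(k+\pi(p))$-th prime is at
most $(\frac12+o(1))\log h$. Omitting the smallest primes reduces
$\sum\ell^{-2}$ the most, and therefore
\[
\rho\ge1-\exp\Big(-\sum_{\ell\ge p,\ \ell^2\nmid h}\ell^{-2}\Big)
\ge\frac{2+o(1)}{\log h\log\log h}.
\]
In particular $F(v)=o(\rho)$. As $h\le x$, we obtain
$F(u)+3F(v)\le\eta-(2(1-\eta)+o(1))/L<K$, a contradiction.
\end{proof}

We can now finish the proof of (i). Let $T=\{u:F(u)>K\}$. By \eqref{margin},
$T$ is independent. Lemma~\ref{single}, applied to $u\in T$ and any
neighbour $v$, shows that each $u\in T$ is adjacent to exactly one element
of $A$. It also shows that, whenever $u\sim v$ and $F(u)\ge F(v)$, either
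$F(u)+3F(v)\le K$ or $F(v)\le q/x$. Hence $F_1=\min(F,K)$ satisfies
$\Phi_3(F_1(u),F_1(v))\le K+3q/x$ for all $u\sim v$, and Lemma~\ref{avg}
gives $4\,\E F_1\le K+3q/x$. Together with \eqref{top} this yields
\begin{equation}\label{final}
\frac{|A|}x\le\delta(p)-\frac{\kappa\big(\frac14-\mu(T)\big)+o(1)}L.
\end{equation}

If $p=3$, take $\kappa=1.6<16/\pi^2$. Then \eqref{final} and the lower bound
for $|A|$ force $T\ne\emptyset$. Being independent, $T$ consists of an even
class $e$ modulo $4$. Thus $A$ has exactly one element $b\not\equiv e\pmod4$.
So $A\subseteq H_{e,b}$, although (c) was assumed to fail.

If $p\ge5$, take $\kappa=1.82<18/\pi^2$. Since
$1.82(\frac14-\frac19)>\frac14$, we get $\mu(T)>\frac19$. By
Lemma~\ref{small}, $T$ lies in an even class $e$ modulo $4$. If
$b\not\equiv e\pmod4$, the set of $u\in G$ with $u\equiv e\pmod4$ that are
not adjacent to $b$ has measure at most $\delta(3)$. As $2\delta(3)<\frac19$,
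any two such integers $b$ have a common neighbour in $T$. So $A$ contains at
most one such $b$, and by (H1) it contains exactly one. The classes $u$ with
$u\equiv e\pmod4$ and $u\equiv-b\pmod9$ then have no occupied neighbour, so
by (H1) they are not occupied. Now \eqref{top} gives
$|A|/x\le\frac14\cdot\frac89\eta+o(1)$, a contradiction. This proves (i).

\section{Proof of parts (ii) and (iii) and the corollary}

For a finite non-empty set $S$ of odd primes put $g=\prod_{\ell\in S}\ell^2$
and
\[
A(S)=g\N\cup\bigcup_{\ell\in S}4\ell^2\N.
\]
When $S$ consists of the first few odd primes, this is the construction of
\cite{SP}. Any two elements of $A(S)$ have a common square factor greater
than $1$, so $A(S)$ is admissible. Its density is
\begin{equation}\label{dens}
\frac14\Big(1-\prod_{\ell\in S}(1-\ell^{-2})\Big)+\frac3{4g}.
\end{equation}

To prove (ii), let $y$ be the largest prime with
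$\prod_{\ell\le y}\ell^2\le x$, so that $y\sim\frac12\log x$. Let $S$ consist
of the primes in $[p,y]$, and take $A=A(S)\cap[1,x]$. We have
$\prod_{\ell\in S}(1-\ell^{-2})=(1-\eta)(1+(2+o(1))/L)$ and
$2^{|S|}=x^{o(1)}$. Inclusion and exclusion therefore gives
\[
\frac{|A|}x\ge\delta(p)-\frac{1-\eta+o(1)}{2L}\ge\delta(p)-\frac1{2L}.
\]
The elements $g,2g,\ldots,qg$ of $A$ represent every class modulo $q$, so (a)
fails. The element $4p'^2$ excludes (b), and the two odd elements $g$ and
$3g$ exclude (c).

To prove (iii), choose $z$ with $3\eta(z')<\epsilon$, and define $W$ and $f$
as for \eqref{transfer}, which does not depend on (H1) or (H2). It suffices
to find an independent set $I\subseteq G$ with
$\E(f1_{G\setminus I})\le\frac3{4r}$. If $f\le1/r$ everywhere, take the
multiples of $4$. Otherwise let $I=\{u:f(u)>1/r\}$, and consider $u\in I$
and $v\sim u$. No coordinate is constant on $W_u$. Fix $w\in W_u$, and for
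each prime $\ell\in[p,z]$ choose $w^{(\ell)}\in W_u$ differing from $w$ at
$\ell$. Since $W_u\perp W_v$, each element of $W_v$ agrees with $-w$ at some
prime $\ell$, and then agrees with $-w^{(\ell)}$ at a different prime. Hence
\[
f(v)\le\Big(\sum_{\ell\ge p}\frac1{\ell^2}\Big)^2
\le\Big(\sum_{n\ge p,\ n\text{ odd}}\frac1{n^2-1}\Big)^2
=\frac1{4(p-1)^2}\le\frac9{16r}.
\]
Thus $I$ is independent. The neighbours of $u$ have measure at least
$6/\pi^2>\frac47$, so
$\E(f1_{G\setminus I})\le\frac1r(1-\frac7{16}\cdot\frac47)=\frac3{4r}$.

For the optimality, Lemma~\ref{sieve} shows that an admissible union $B$ of
classes modulo $q$ comes from an independent subset of $G$. So $B$ has density
at most $\frac14$. As $p\nmid q$, it misses at least $\frac{3x}{4p^2}-O(1)$
elements of $p^2\N\cap[1,x]$.

We turn to Corollary~\ref{spec}. The set $\Lambda$ of limits in question is
closed. By part (i) for $p=3$ and Lemma~\ref{sieve}, maximal sets of limiting
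density above $\delta(3)$ are eventually equal to the intersection of $[1,x]$
with $4\N$, $4\N+2$, $9\N$ or some $E_i$. None of these periodic sets contains
another, so they all give maximal sets. Hence the part of $\Lambda$ above
$\delta(3)$ is $\{\frac1{18},\frac19,\frac14\}$. By part (i) for $p=5$, a
maximal set of density above $\delta(5)$ either equals $25\N\cap[1,x]$ or
contains all integers of $[1,x]$ in some class modulo $36$. So $\Lambda$ does
not meet $(\delta(5),\frac1{36})$.

It remains to fill the two intervals. We first check that $A(S)\cap[1,x]$ is
maximal when $S$ is fixed and $x$ is large. Let $b\in[1,x]$ be an integer
outside $A(S)$. If $4\mid b$, consider the class $n\equiv1\pmod4$,
$n\equiv0\pmod g$. If $4\nmid b$, choose $\ell_0\in S$ with
$\ell_0^2\nmid b$, and consider the class $n\equiv0\pmod{4\ell_0^2}$,
$n\equiv1-b\pmod{g/\ell_0^2}$. In both cases the class lies in $A(S)$, and
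$\ell^2\nmid n+b$ for all $\ell\in S\cup\{2\}$. For a fixed prime $p>\max S$
it therefore contains a class modulo $q(p)$ adjacent to $b$. By
Lemma~\ref{sieve}, it contains some $n\in[1,x]$ with $n+b$ squarefree. So $b$
cannot be added.

All numbers \eqref{dens} thus belong to $\Lambda$. Since $\Lambda$ is closed,
it also contains $\frac14(1-\prod_{\ell\in S}(1-\ell^{-2}))$ for every
infinite set $S$ of odd primes. Put $t_\ell=-\log(1-\ell^{-2})$. For
$\ell\ge5$, Lemma~\ref{num} and \eqref{rec} give $\eta(\ell')\ge\ell^{-2}$;
that is, $t_\ell$ is at most the sum of all later terms. We use the classical
greedy argument for subsums. Given $0<t\le\sum_{\ell\ge5}t_\ell$, run through
the primes $\ell\ge5$, and select $\ell$ whenever adding $t_\ell$ keeps the
sum strictly below $t$. By induction, the remainder is always positive and at
most the sum of the terms not yet considered. So infinitely many primes are
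selected, and their terms add up to $t$. The corresponding product can
therefore take any value in $[9/\pi^2,1)$. This gives
$[0,\delta(5)]\subseteq\Lambda$, and adjoining the prime $3$ gives
$[\frac1{36},\delta(3)]\subseteq\Lambda$.

\section{Proof of Theorem \ref{poly}}

We use a branching argument like that of Erd\H os and Lov\'asz \cite{EL} for
intersecting families, and count large square factors as Prachar \cite{Pra}
does. Let $1\le D\le x^{1/3}$, and suppose that no pair $a,d$ with $d\le D$
has the required property.

To each sequence $s$ of distinct primes with product $d\le D$ we attach a set
$A_s\subseteq A$ lying in one class modulo $d^2$. The empty sequence gets $A$.
If $A_s$ is empty, so are the sets attached to extensions of $s$. Otherwise
pick $a\in A_s$. By our assumption there is some $b\in A$ with
$\ell^2\nmid a+b$ for all $\ell\mid d$. For $\ell\nmid d$ with $\ell\le D/d$
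put
\[
A_{(s,\ell)}=\{n\in A_s:\ell^2\mid n+b\}.
\]
Let $R_s$ consist of the elements of $A_s$ in none of the sets $A_{(s,\ell)}$.
Then $A=\bigcup_sR_s$.

For $n\in R_s$, the integer $n+b\le2x$ is not squarefree and is congruent to
$a+b$ modulo $d^2$. Hence $n+b=k\ell^2$ with $\ell\nmid d$ and $\ell>D/d$.
The primes $\ell\le x^{1/3}$ account for at most
\[
\sum_{D/d<\ell\le x^{1/3}}\Big(\frac{2x}{d^2\ell^2}+1\Big)
\ll\frac x{dD}+x^{1/3}
\]
elements. If $\ell>x^{1/3}$, then $k\le2x^{1/3}$ and $(k,d^2)=h$, where
$h=(a+b,d^2)$. Write $k=hj$, so that $j$ is coprime to $d^2/h$. As
$8\nmid d^2$, the congruence $j\ell^2\equiv(a+b)/h\pmod{d^2/h}$ confines
$\ell$ to at most $2^{\omega(d)}$ classes, where $\omega(d)$ is the number of
prime factors of $d$. These primes therefore account for at most
\[
2^{\omega(d)}\sum_{j\le2x^{1/3}/h}
\Big(1+\frac h{d^2}\sqrt{\frac{2x}{hj}}\Big)
\ll2^{\omega(d)}\Big(x^{1/3}+\frac{x^{2/3}}{d^2}\Big)
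\]
elements. Since $d\le D\le x^{1/3}$, we conclude that
$|R_s|\ll2^{\omega(d)}x/(dD)$.

Each squarefree $d$ arises from $\omega(d)!$ sequences. With
$\sigma=\epsilon/(1+\epsilon)$ we obtain
\[
\delta\ll D^{\sigma-1}\sum_{d\text{ squarefree}}
\frac{\omega(d)!\,2^{\omega(d)}}{d^{1+\sigma}}
=D^{\sigma-1}\int_0^\infty e^{-t}
\prod_\ell\Big(1+\frac{2t}{\ell^{1+\sigma}}\Big)\,dt.
\]
The integral converges: if $y$ is chosen with
$\sum_{\ell>y}\ell^{-1-\sigma}\le\frac14$, the product is at most
$(1+t)^{\pi(y)}e^{t/2}$. Hence $\delta\le CD^{-1/(1+\epsilon)}$ for some
$C=C(\epsilon)\ge1$. This is false for $D=(2C/\delta)^{1+\epsilon}$. That
value of $D$ is at most $x^{1/3}$ for large $x$, because
$\delta\ge x^{-1/3+\epsilon}$. So a pair $a,d$ with $d\le D$ exists, which
proves the theorem.

\end{document}
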